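\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Mod}{\mathrm{Mod}_{g,n}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Slow equidistribution of multi-geodesics]{Slow equidistribution of hyperbolic multi-geodesics on surfaces with many cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arana-Herrera proved that simple closed multi-geodesics of a fixed topological type equidistribute jointly with respect to the lengths of their components and their projective classes, and raised the question of power saving error terms. We show that no power saving can hold uniformly in the topology. On every hyperbolic surface of genus $g$ with $n$ cusps, $n$ large, and for every type with at least two components, the saving is at most $C_g/\sqrt n$. The obstruction is a large family of multi-geodesics whose components point in noticeably different directions. We find this family by a spectral argument, after showing that the pointed Riemann surface obtained by forgetting the poles of a quadratic differential is a slow variable for the Teichm\"uller flow.
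\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complete, finite area, oriented hyperbolic surface of genus $g$ with $n$ cusps, and put $d:=6g-6+2n$. By a theorem of Mirzakhani \cite{Mir08b}, the number of simple closed multi-geodesics on $X$ of a given topological type and length at most $L$ is asymptotic to a multiple of $L^d$. Wolpert conjectured a refinement that records the length of each component. Arana-Herrera \cite{Ara20} proved it in a stronger form, which also records the projective class of the multi-geodesic. Related results are due to Liu \cite{Liu19} and to Erlandsson and Souto \cite{ES24}.

To state this refinement, let $\gamma=(\gamma_1,\dots,\gamma_k)$ be an ordered simple closed multi-curve and let $\mathbf a\in(\mathbf Q_{>0})^k$. For a continuous, compactly supported function $f$ on $(\mathbf R_{\ge0})^k$ and a continuous function $h$ on $P\mathcal{ML}_{g,n}$, set
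\[
N(\mathbf a,f,h,L):=\sum_{\alpha\in\Mod\cdot\gamma} f\Big(\frac{\ell_{\alpha_1}(X)}L,\dots,\frac{\ell_{\alpha_k}(X)}L\Big)\,h(\overline{\mathbf a\cdot\alpha}).
\]
According to \cite[Theorem 1.14]{Ara20},
\begin{equation}\label{eq:main}
N(\mathbf a,f,h,L)=M(f,h)\,L^d+E(\mathbf a,f,h,L),\qquad E(\mathbf a,f,h,L)=o(L^d).
\end{equation}
The coefficient $M(f,h)$ is explicit, is bilinear in $(f,h)$, and does not depend on $\mathbf a$.

The question of a power saving in \eqref{eq:main} is raised in \cite[Remarks 1.17 and 3.5]{Ara20}. We say that $(X,\gamma)$ has \emph{power saving} $\kappa$ if $E(\mathbf a,f,h,L)=O(L^{d-\kappa})$ for every $\mathbf a$, every smooth $f$ and every Lipschitz $h$. The implied constant may depend on all of these data. For total length counts on closed surfaces, power savings were obtained by Eskin, Mirzakhani and Mohammadi \cite{EMM22} in the simple case and by Arana-Herrera \cite{Ara24} in the filling case. Their exponents are not explicit. Since multi-curves are lattice points in a space of dimension $d$, one might expect a saving close to $1$, or at least a saving independent of the topology. Our main result shows that this is false for \eqref{eq:main}.

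\begin{theorem}\label{thm:main}
For every $g\ge0$ there are constants $C_g$ and $n_g$ with the following property. If $n\ge n_g$, then for every $X$ and every $\gamma$ with $k\ge2$ components, any power saving of $(X,\gamma)$ satisfies
\[
\kappa\le \frac{C_g}{\sqrt n}.
\]
More precisely, there are $c>0$ and finitely many triples $(\mathbf a,f,h)$, with $f$ smooth and $h$ Lipschitz, such that for every large $L$ one of them satisfies
\[
E(\mathbf a,f,h,L)\ge c\,L^{d-C_g/\sqrt n}.
\]
\end{theorem}

\begin{remark}
Our test functions involve the projective class in an essential way. We do not prove the same bound for counts that involve only lengths on $X$, such as Mirzakhani's original one, and Theorem \ref{thm:main} says nothing about closed surfaces. We also do not show that $n^{-1/2}$ is the true order of the optimal saving.
\end{remark}

\textit{Setting.} We fix a surface $S_{g,n}$ with $d\ge4$ and regard $X$ as a point of its Teichm\"uller space. The group $\Mod$ fixes each puncture. Allowing permutations only enlarges the orbits, and the results remain true.

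\medskip
\textit{Notation.} Write $\ell_\alpha(X):=\sum_i\ell_{\alpha_i}(X)$, and write $\overline\lambda$ for the projective class of $\lambda\in\mathcal{ML}_{g,n}$. Let $\dist$ be a metric on $P\mathcal{ML}_{g,n}$ defined by Dehn--Thurston coordinates. For a simple closed curve $u$, the function
\[
h_u(\overline\lambda):=i(\lambda,u)/\ell_\lambda(X)
\]
is Lipschitz, see \cite{LS04}. We also put
\[
D_u(\alpha):=\ell_{\alpha_2}(X)\,i(\alpha_1,u)-\ell_{\alpha_1}(X)\,i(\alpha_2,u).
\]

\textit{Separation of components.} The coefficient $M$ ignores $\mathbf a$ because the components of a typical long multi-geodesic become projectively close to each other. With many cusps, the exceptions are very numerous.

\begin{theorem}\label{thm:sep}
In the situation of Theorem \ref{thm:main}, put $\eta:=C_g/\sqrt n$. There is $c>0$ such that, for all large $L$,
\[
\#\{\alpha\in\Mod\cdot\gamma\ |\ \ell_\alpha(X)\le L,\ \dist(\overline{\alpha_1},\overline{\alpha_2})\ge cL^{-\eta/2}\}\ge c\,L^{d-\eta}.
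\]
\end{theorem}

\textit{From small eigenvalues to multi-geodesics.} Let $\Q$ be the principal stratum of unit area quadratic differentials on $S_{g,n}$, and let $\Q^{(m)}\to\Q$ be the bundle obtained by marking $m$ regular points. Consider the rotation invariant $L^2$ functions on $\Q^{(m)}$ that have mean zero on almost every fiber. Let $\lambda(g,n,m)$ be the bottom of the spectrum of the foliated Laplacian on this space; see \S2. Both theorems above follow from the next two results. The first holds on every surface.

\begin{theorem}\label{thm:transfer}
Suppose that $\lambda(g,n,m)<\lambda_0\le 1/50$ for some $m$. For every $X$ and every $\gamma$ with $k\ge2$, there are a finite set $\mathcal U$ of simple closed curves and $c>0$ such that, for all large $L$,
\[
\sum_{\substack{\alpha\in\Mod\cdot\gamma\\ \ell_\alpha(X)\le L}}\ \sum_{u\in\mathcal U}D_u(\alpha)^2\ge c\,L^{d+4-208\lambda_0}.
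\]
\end{theorem}

\begin{theorem}\label{thm:slow}
For every $g\ge0$ there is $m=m(g)$ such that $\lambda(g,n,m)=O_g(n^{-1/2})$ as $n\to\infty$.
\end{theorem}

\textit{Main ideas of the proofs.} To prove Theorem \ref{thm:slow} we forget the poles, which maps $\Q^{(m)}$ to a moduli space $\mathcal M_{g,m}$ independent of $n$. We then use projective coordinates on that space as test functions. Their energy is a degree, as in the eigenvalue bounds of Hersch \cite{Her70}, Yang and Yau \cite{YY80}, and Bourguignon, Li and Yau \cite{BLY94}. We evaluate it with the intersection theory of Teichm\"uller curves, following Chen and M\"oller \cite{CM14}. The leading term cancels by an identity for Catalan numbers. The cancellation is related to the decay of Lyapunov exponents with many poles, conjectured by Grivaux and Hubert and studied in \cite{Fou16,CMS19}. We use that decay as an input.

Theorem \ref{thm:transfer} reverses the usual passage from mixing to counting. A small eigenvalue forces slow decay of correlations, in the spirit of \cite{Rat87,AG13}. This forces nearly maximal growth of the Kontsevich--Zorich cocycle on a set of nearly maximal exponential size. The link between that cocycle and the distribution of long leaves goes back to Zorich \cite{Zor97} and Forni \cite{For02}; for its relation with intersection numbers see \cite{Ara21}. We convert the growth into a lower bound for a sum of squares. That sum turns out to be a finite sum of error terms in \eqref{eq:main}.

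\medskip
\textit{Organization of the paper.} Section 2 collects the results we use. Theorem \ref{thm:slow} is proved in \S3. In \S4 we pass from the spectrum to the cocycle. In \S5 we prove Theorem \ref{thm:transfer} and deduce Theorems \ref{thm:main} and \ref{thm:sep}.

\section{Background material}

\textit{Quadratic differentials.} Let $\widetilde\Q$ be the space of marked, unit area quadratic differentials with a simple pole at each puncture and $z:=4g-4+n$ simple zeros, so that $\Q=\widetilde\Q/\Mod$. Let $\mu$ denote the Masur--Veech probability measure on $\Q$ and also its lift. The group $G:=\mathrm{SL}(2,\mathbf R)$ preserves $\mu$, and the flow $a_t:=\mathrm{diag}(e^t,e^{-t})$ is ergodic \cite{Mas82,Vee82}. Rotations are denoted by $r_\theta$.

Let $x(q)$ and $y(q)$ be the vertical and horizontal foliations of $q$, measured by $|dx|$ and $|dy|$. Then
\[
x(a_tq)=e^tx(q),\qquad y(a_tq)=e^{-t}y(q).
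\]
The pair $(x,y)$ determines the differential, and every filling pair occurs if the area and the stratum are unrestricted. Up to a constant factor, see \cite{Mir08a},
\begin{equation}\label{eq:product}
\mu(B)=(\mu_{\rm Thu}\otimes\mu_{\rm Thu})\{(x(q),s\,y(q))\ |\ q\in B,\ 0<s\le1\}.
\end{equation}
Let $\sys(q)$ be the length of the shortest saddle connection. By \cite{MS91}, we have $\mu(\sys<\sigma)=O(\sigma^2)$, and both $q$ and its orientation double cover have diameter $O(1/\sys(q))$.

\medskip
\textit{Homology.} Let $\widehat q$ be the orientation double cover of $q$. It has area $2$ and an involution $\iota$. Let $H$ be the anti-invariant part of $H_1(\widehat q;\mathbf R)$, with intersection form $\langle\cdot,\cdot\rangle$. It has dimension $d$, and its dual provides period coordinates. Let $H^0\subset H$ be the kernel of the holonomy map. Its symplectic complement is the \emph{tautological plane}. Writing $u^0$ for the component of $u$ in $H^0$, we have
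\begin{equation}\label{eq:split}
\langle u,w\rangle=\tfrac12\hol(u)\wedge\hol(w)+\langle u^0,w^0\rangle .
\end{equation}
The affine map $q\to gq$ identifies these structures along $G$-orbits. Fix a continuous $\Mod$-invariant norm $\|\cdot\|_q$ on $H$ and define
\[
\Delta(q,t):=e^{-t}\sup\{|\langle u,w\rangle|\ :\ u,w\in H^0,\ \|u\|_q\le1,\ \|w\|_{a_tq}\le1\}.
\]

\textit{Cylinder curves.} A \emph{cylinder curve} on $q$ is the core curve $u$ of a flat cylinder. It remains one on nearby surfaces and along the $G$-orbit of $q$. A closed lift $\tilde u$ defines a class $\widehat u:=\tilde u-\iota\tilde u\in H$, up to sign. By Gauss--Bonnet, regular closed geodesics form no bigons in the punctured surface. So for two cylinder curves,
\begin{equation}\label{eq:geomalg}
\langle\widehat u,\widehat w\rangle=2\,i(u,w)\quad\text{whenever }\hol(\widehat u)\wedge\hol(\widehat w)\ge0.
\end{equation}

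\textit{The foliated Laplacian.} Give $\Q^{(m)}$ the $G$-invariant probability measure $\mu^{(m)}$ for which $q$ has law $\mu$ and the points $p_1,\dots,p_m$ are independent and uniform on $q$. Modulo rotations, $G$-orbits are locally copies of the hyperbolic plane of curvature $-1$. Their Laplacians define a non-negative self-adjoint operator on rotation invariant $L^2$ functions, with quadratic form $\int|\nabla F|^2$. If such a function $F$ has spectral measure $\sigma_F$, then
\[
\int F\cdot(F\circ a_t)\,d\mu^{(m)}=\int\varphi_\lambda(t)\,d\sigma_F(\lambda),
\]
where, for $\lambda=r(1-r)$,
\[
\varphi_\lambda(t)=\frac1{2\pi}\int_0^{2\pi}(e^{2t}\cos^2\theta+e^{-2t}\sin^2\theta)^{-r}\,d\theta .
\]
For $\lambda\le1/4$ we may take $0\le r\le2\lambda$, so $\varphi_\lambda(t)\ge e^{-4\lambda t}$. For $\lambda>1/4$ we have $\varphi_\lambda(t)=O((1+t)e^{-t})$ uniformly. Therefore, if $\lambda_0<1/4$ and $\sigma_F([0,\lambda_0])>0$, there is $c>0$ such that
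\begin{equation}\label{eq:corr}
\int F\cdot(F\circ a_t)\,d\mu^{(m)}\ge c\,e^{-4\lambda_0t}\quad\text{for all large }t.
\end{equation}

\textit{Volumes and Lyapunov exponents.} Let $V_{g,n}$ be the Masur--Veech volume of the principal stratum, normalized as in \cite{DGZZ21}, and put $v_n:=(2/\pi^2)^nV_{g,n}$. By \cite{AEZ16}, $V_{0,n}=\pi^{2n-6}/2^{n-5}$. For $g\ge1$, the exact formula of Chen, M\"oller and Sauvaget \cite[\S1]{CMS19} and Stirling's formula give a constant $\kappa_g>0$ with
\begin{equation}\label{eq:vol}
v_n=\kappa_g\,n^{g/2}\big(1+O_g(n^{-1/2})\big).
\end{equation}
This is also true for $g=0$.

The trace of the curvature of the Hodge bundle of the underlying surface is a bounded continuous function $\Lambda$ on $\Q$. Its integral is the sum of the $g$ non-negative Lyapunov exponents of that bundle \cite{EKZ14}. By \cite[\S1]{CMS19},
\begin{equation}\label{eq:lyap}
\int\Lambda\,d\mu=O_g(n^{-1/2}).
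\end{equation}

\textit{Siegel--Veech constants.} Let $n$ be large and $2\le j<n/2$. Consider the cylinders whose core curve bounds a disc containing exactly $j$ poles. Let $\pi c_j$ be the expected total area of those with circumference less than $1$. Goujard's formula \cite{Gou15}, in the form given in \cite[\S1]{DGZZ21}, yields
\[
c_2=\frac14\,\frac{z\,n(n-1)}{(d-1)(d-2)}\,\frac{V_{g,n-1}}{V_{g,n}}
\]
and, for $j\ge3$,
\[
c_j=\frac14\binom nj\frac{z!}{(j-3)!\,(z-j+1)!}\,\frac{(2j-5)!\,(d-2j+1)!}{(d-1)!}\,\frac{V_{0,j+1}V_{g,n-j+1}}{V_{g,n}} .
\]
Substituting the value of $V_{0,j+1}$, both cases become
\begin{equation}\label{eq:cj}
c_j=\frac{n\,b_j}{\pi^2}\,\frac{v_{n-j+1}}{v_n}\prod_{i=0}^{j-2}\frac{4(n-1-i)(z-i)}{(d-1-2i)(d-2-2i)},
\qquad b_j:=\frac{(2j-4)!}{j!\,(j-2)!\,4^{j-1}} .
\end{equation}

\section{A slow variable}

\textit{Setting.} In this section all constants depend only on $g$. Forgetting $q$ and its poles defines a map $\Q^{(m)}\to\mathcal M_{g,m}$. It is holomorphic on Teichm\"uller discs and commutes with the symmetric group $\mathfrak S_m$. We first choose $m$.

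\begin{lemma}\label{lem:fixed}
If $m$ is large in terms of $g$, no point of $\overline{\mathcal M}_{g,m}$ is fixed by all of $\mathfrak S_m$.
\end{lemma}

\begin{proof}
A fixed point is a stable curve with a finite group of automorphisms that induces $\mathfrak S_m$ on the marked points. By double transitivity, either all marked points lie on one component, or no two of them do.

In the first case, $\mathfrak S_m$ is a quotient of a finite group of automorphisms of a smooth curve of genus at most $g$. Such a group is solvable or has order bounded in terms of $g$.

In the second case, $\mathfrak S_m$ is a quotient of a group of automorphisms of the dual graph. By stability, each vertex of valence one has positive genus. So the graph has at most $g$ such vertices, and its first Betti number is at most $g$. It is therefore a cycle or a subdivision of a graph of bounded size. Its automorphism group is dihedral or has bounded order. Both cases are impossible for large $m$.
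\end{proof}

Fix such an $m$. The class $\kappa_1=12\lambda_1-\delta+\sum_i\psi_i$ is ample on $\overline{\mathcal M}_{g,m}$, see \cite[Chapter XIV]{ACG11}. Embed the coarse moduli space in a projective space by a multiple of $\kappa_1$. Then embed that projective space in the Hermitian matrices, sending a line to its orthogonal projector. The composition is a bounded, rotation invariant, vector valued function $F_0$ on $\Q^{(m)}$.

\medskip
\textit{The energy on closed orbits.} For $(q,p)\in\Q^{(m)}$, consider the cylinders of $q\setminus\{p_1,\dots,p_m\}$ of circumference less than $1$ whose core curve bounds a disc containing $p_i$ and no other marked point. Let $S_i(q,p)$ be the sum of their areas. This function is non-negative and lower semicontinuous.

\begin{lemma}\label{lem:energy}
There is $C>0$ such that
\begin{equation}\label{eq:energy}
\int|\nabla F_0|^2d\nu\le C\Big(6\int\Lambda\,d\nu+\sum_{i=1}^m\Big(\frac12-2\pi\int S_i\,d\nu\Big)\Big)
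\end{equation}
holds for $\nu=\mu^{(m)}$.
\end{lemma}

\begin{proof}
Suppose first that $\nu$ is the invariant probability measure on a closed $G$-orbit. Pass to a finite cover $B$ of the associated Teichm\"uller curve whose compactification carries a family of stable curves with $n+m$ marked points. Let $2\pi\chi$ be the hyperbolic area of $B$. The Dirichlet energy of a holomorphic map to projective space is proportional to its degree. The left side of \eqref{eq:energy} therefore equals $C\deg\kappa_1/\chi$, with $C$ depending only on the embedding. Since $\deg\delta\ge0$,
\[
\deg\kappa_1\le12\deg\lambda_1+\sum_i\deg\psi_i .
\]
By \cite{EKZ14}, $\deg\lambda_1=\frac\chi2\int\Lambda\,d\nu$.

Let $\widetilde\psi_i$ be the cotangent class at $p_i$ before the poles are forgotten. The differentials $q$ span a line bundle of degree $\chi$ and do not vanish at $p_i$, even on the stable fibers. Thus $\deg\widetilde\psi_i=\chi/2$, as in \cite[\S4]{CM14}. The pullback of $\psi_i$ equals $\widetilde\psi_i-\delta_{(i)}$. Here $\delta_{(i)}$ is the sum of the boundary divisors in which $p_i$ and some poles, but no other marked point, lie on a rational tail.

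Normalize a cusp of $B$ so that its cylinders are horizontal and its monodromy is $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$. A cylinder of circumference $l$ and area $A$ is twisted $wA/l^2$ times. This is the multiplicity of the corresponding node. On the other hand, its circumference is less than $1$ on a horoball whose quotient has area $w/l^2$. Unfolding gives
\[
\deg\delta_{(i)}=2\pi\chi\int S_i\,d\nu .
\]
This proves \eqref{eq:energy} for closed orbits.

The measure $\mu^{(m)}$ is the weak limit of the normalized counting measures on rescaled integer points of period coordinates of area at most $N$. Average these measures over a fundamental domain for $G/\mathrm{SL}(2,\mathbf Z)$. This exhibits $\mu^{(m)}$ as a weak limit of convex combinations of measures on closed orbits. The functions $|\nabla F_0|^2$ and $S_i$ are non-negative and lower semicontinuous, and $\Lambda$ is bounded and continuous. Hence \eqref{eq:energy} passes to the limit.
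\end{proof}

\textit{The cancellation.} Cylinders bounding discs account for almost all of the term $1/2$ in \eqref{eq:energy}.

\begin{lemma}\label{lem:cancel}
We have $2\pi\int S_i\,d\mu^{(m)}\ge\frac12-O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Consider a cylinder counted by $c_j$. Rotate it to be horizontal and fix its circumference. It divides the surface into the disc, the cylinder and the remainder. Stretching one of these pieces vertically by a factor $s$ multiplies its area by $s$. It multiplies Lebesgue measure in period coordinates by $s^{2j-4}$, $s$ and $s^{d-2j+2}$ respectively. So the three areas have the Dirichlet distribution with parameters $(2j-4,1,d-2j+2)$; for $j=2$ the first piece has area zero.

Weight the cylinder by its area and choose one of its closed leaves uniformly. The area $A_j$ of the disc bounded by this leaf then has the Beta distribution with parameters $(2j-3,\,d-2j+3)$. The leaf contributes to $S_i$ with probability $A_j(1-A_j)^{m-1}$. Consequently,
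\[
\int S_i\,d\mu^{(m)}\ge\pi\sum_{2\le j<n/2}c_j\,\mathbf E\big[A_j(1-A_j)^{m-1}\big].
\]
From the first two moments of $A_j$,
\[
\mathbf E\big[A_j(1-A_j)^{m-1}\big]\ge\frac{2j-3}{d}\Big(1-\frac{2mj}{d}\Big).
\]
For $j<n/2$, each factor of the product in \eqref{eq:cj} is $1+O(1/n)$. Together with \eqref{eq:vol}, this gives
\[
c_j\ge\frac{n\,b_j}{\pi^2}\big(1-O(j/n+n^{-1/2})\big).
\]
Since $2n/d=1+O(1/n)$, we obtain
\[
2\pi\int S_i\,d\mu^{(m)}\ge\sum_{2\le j<n/2}(2j-3)\,b_j\,\big(1-O(j/n+n^{-1/2})\big).
\]
Now $(2j-3)b_j=\frac12\,\mathrm{Cat}_{j-1}4^{-(j-1)}$, where $\mathrm{Cat}_i$ is the $i$-th Catalan number. These terms are $O(j^{-3/2})$. Their sum over $j\ge2$ is $1/2$, because $\sum_{i\ge0}\mathrm{Cat}_i4^{-i}=2$. The omitted tail and the error terms each contribute $O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Put
\[
F:=F_0-\frac1{m!}\sum_{\tau\in\mathfrak S_m}F_0\circ\tau .
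\]
Since the marked points are exchangeable, $F$ has mean zero on each fiber of $\Q^{(m)}\to\Q$. By Lemma \ref{lem:fixed} and the compactness of $\overline{\mathcal M}_{g,m}$, the function $\sum_\tau|F\circ\tau|^2$ is bounded below by a positive constant depending only on $g$. Hence so is $\int|F|^2d\mu^{(m)}$. By Lemmas \ref{lem:energy} and \ref{lem:cancel} and by \eqref{eq:lyap},
\[
\int|\nabla F|^2d\mu^{(m)}\le4\int|\nabla F_0|^2d\mu^{(m)}=O(n^{-1/2}).
\]
Some coordinate of $F$ therefore has Rayleigh quotient $O(n^{-1/2})$.
\end{proof}

\section{Correlations and the growth of homology}

\textit{Setting.} From now on $g$ and $n$ are fixed. Implied constants may depend on all fixed data, but the exponents are absolute. We identify functions on $q$ and on $a_tq$ through the affine map. The Lipschitz norm includes the supremum norm.

\begin{lemma}\label{lem:cov}
Let $\K\subset\Q$ be compact, let $\epsilon>0$ be small, and suppose that $s:=\log(1/\epsilon)\le t/2$. Assume that $q,a_tq\in\K$ and that $a_sq$ and $a_{t-s}q$ have systole at least $\epsilon^{1/10}$. If $f_1$ has Lipschitz norm at most $1$ on $q$, and $f_2$ has Lipschitz norm at most $1$ on $a_tq$, then
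\[
\Big|\int f_1f_2-\int f_1\int f_2\Big|\lesssim\epsilon^{1/5}+\epsilon^{-4}\Delta(q,t).
\]
\end{lemma}

\begin{proof}
Lift both functions to $\widehat q$. For almost all $p,p'\in\widehat q$ we may form the following segments. Let $I$ be the rightward horizontal segment from $p$ that has length $\epsilon^{1/2}$ on $q$. Let $J$ be the upward vertical segment from $p'$ that has length $\epsilon^{1/2}$ on $a_tq$. Put
\[
n(p,p'):=\#(I\cap J)+\#(I\cap\iota J).
\]
On $q$, the product of the two lengths is $\epsilon e^t$. Integrating over the intersection point and using the Lipschitz bounds gives
\[
\iint f_1(p)f_2(p')\,n(p,p')\,dp\,dp'=4\epsilon e^t\Big(\int f_1f_2+O(\epsilon^{1/2})\Big).
\]
Since $\widehat q$ has area $2$, it suffices to prove that
\begin{equation}\label{eq:n}
n(p,p')=\epsilon e^t\big(1+O(\epsilon^{1/5}+\epsilon^{-4}\Delta(q,t))\big).
\end{equation}

Close $I$ to a loop $\overline I$ by a shortest path $c$ on the double cover of $a_sq$. Close $J$ to a loop $\overline J$ by a shortest path $c'$ on the double cover of $a_{t-s}q$. Each closing path has length $O(\epsilon^{-1/10})$ on the surface where it was chosen. On $a_sq$, therefore,
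\[
|c|\lesssim\epsilon^{-1/10},\qquad |J|=e^t\epsilon^{3/2},\qquad |c'|\lesssim e^t\epsilon^{19/10}.
\]
On a translation surface of systole at least $\sigma$, flat geodesics of lengths $l$ and $l'$ can be perturbed to cross $O((1+l/\sigma)(1+l'/\sigma))$ times. To see this, cut them into straight pieces of length at most $\sigma/10$. Hence $c$ crosses $J\cup\iota J$ at most $O(e^t\epsilon^{6/5})$ times, and it crosses $c'\cup\iota c'$ at most $O(e^t\epsilon^{8/5})$ times. The symmetric computation on $a_{t-s}q$ shows that $I$ crosses $c'\cup\iota c'$ at most $O(e^t\epsilon^{6/5})$ times.

Put $u:=\overline I-\iota\overline I$ and $w:=\overline J-\iota\overline J$. All crossings of $I$ with $J-\iota J$ are positive, so
\[
n(p,p')=\tfrac12\langle u,w\rangle+O(e^t\epsilon^{6/5}).
\]
The same length estimates give
\[
\tfrac14\hol(u)\wedge\hol(w)=\epsilon e^t+O(e^t\epsilon^{6/5}).
\]
Finally, $\overline I$ has length $O(\epsilon^{-11/10})$ on $q$, and so does $\overline J$ on $a_tq$. By compactness of $\K$, both $\|u^0\|_q$ and $\|w^0\|_{a_tq}$ are $O(\epsilon^{-11/10})$. Thus
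\[
|\langle u^0,w^0\rangle|\lesssim\epsilon^{-11/5}e^t\Delta(q,t).
\]
Now \eqref{eq:n} follows from \eqref{eq:split}.
\end{proof}

\begin{proposition}\label{prop:growth}
Suppose that $\lambda(g,n,m)<\lambda_0\le1/50$. Let $U\subset\Q$ be an open $G$-invariant set of full measure. There is a compact set $\K\subset U$ such that, for all large $t$,
\[
\int_{\K\cap a_{-t}\K}\Delta(q,t)^2\,d\mu(q)\gtrsim e^{-208\lambda_0t}.
\]
\end{proposition}

\begin{proof}
Start with a smooth, rotation invariant, compactly supported function on the part of $\Q^{(m)}$ over $U$, and subtract its fiberwise mean. Functions obtained in this way are dense in the space defining $\lambda(g,n,m)$. So one of them, $F$, satisfies $\sigma_F([0,\lambda_0])>0$. It is supported over a compact set $\K\subset U$ and is uniformly Lipschitz along the fibers.

Let $q$ satisfy the hypotheses of Lemma \ref{lem:cov}. In the fiber integral
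\[
\int F(q,p)\,F(a_tq,p)\,dp,
\]
replace the $m$ variables of the second factor by independent copies, one at a time. Each replacement changes the integral by $O(\epsilon^{1/5}+\epsilon^{-4}\Delta(q,t))$, and the final integral is zero. The set of $q$ that fail the systole hypotheses has measure $O(\epsilon^{1/5})$. By \eqref{eq:corr},
\[
e^{-4\lambda_0t}\lesssim\epsilon^{1/5}+\epsilon^{-4}\int_{\K\cap a_{-t}\K}\Delta(q,t)\,d\mu(q).
\]
Take $\epsilon:=e^{-25\lambda_0t}$, which is allowed because $\lambda_0\le1/50$. The first term on the right is then negligible, so the integral is $\gtrsim e^{-104\lambda_0t}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Counting multi-geodesics with separated components}

\textit{Setting.} Fix $X$, and fix $\gamma$ with $k\ge2$ components. Let $\Lambda_0^2H$ be the kernel of the contraction $\Lambda^2H\to\mathbf R$ given by the intersection form. It is an irreducible representation of $\mathfrak{sp}(H)$. A multi-curve $\alpha$ \emph{fills with} a foliation $y$ if
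\[
\sum_i i(\xi,\alpha_i)+i(\xi,y)>0\quad\text{for all non-zero }\xi\in\mathcal{ML}_{g,n}.
\]
This is an open condition on $y$. It implies that $i(\alpha_i,y)>0$ for each $i$.

\medskip
\textit{Spanning families.} A \emph{spanning family} at $q\in\widetilde\Q$ is a finite set of multi-curves $\alpha\in\Mod\cdot\gamma$ such that:
\begin{enumerate}
\item $\alpha_1$ and $\alpha_2$ are cylinder curves on $q$;
\item the bivectors $\widehat\alpha_1\wedge\widehat\alpha_2$ span $\Lambda_0^2H$;
\item each $\alpha$ fills with $y(q)$.
\end{enumerate}
A spanning family at $q$ is also one at all nearby points.

\begin{lemma}\label{lem:span}
There is an open $G$-invariant set $U\subset\Q$ of full measure over which every point has a spanning family.
\end{lemma}

\begin{proof}
Let $W(q)\subset\Lambda_0^2H$ be the span of all bivectors $\widehat\alpha_1\wedge\widehat\alpha_2$ with $\alpha\in\Mod\cdot\gamma$ satisfying (1). It is not always zero. Indeed, pair the horizontal foliation $\sum_i\gamma_i$ with a maximal, minimal vertical foliation. This gives a surface in the principal stratum. The heights of its cylinders can be varied independently. Since periods are local coordinates, $\widehat\gamma_1$ and $\widehat\gamma_2$ are linearly independent.

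Let $\mathcal O$ be the set where $\dim W$ is maximal. Cylinders persist under small deformations, so $\mathcal O$ is open and $W$ is locally constant on it. It is $G$-invariant, hence of full measure.

Take a small open set $V\subset\mathcal O$ on which $W$ is constant. Surfaces made of one horizontal cylinder are dense in $V$. If such a surface has core curve $c$, the Dehn twist about $c$ is an affine automorphism. It therefore preserves $W$, and it acts on $H$ as a transvection along $\widehat c$. Taking logarithms, $W$ is invariant under the element $\langle\cdot,\widehat c\,\rangle\,\widehat c$ of $\mathfrak{sp}(H)$. The class $\widehat c$ is proportional to the Poincar\'e dual of $dy$. By density, $W$ is invariant under $\langle\cdot,v\rangle v$ for all $v$ in an open subset of $H$. These elements span $\mathfrak{sp}(H)$, so $W=\Lambda_0^2H$ on $\mathcal O$.

Let $\mathcal G$ be the set of points having a spanning family. It is open and invariant under $\Mod$ and under upper triangular matrices. It contains every $q\in\mathcal O$ whose horizontal foliation is minimal and filling, since (3) is then automatic. Put
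\[
\widetilde U:=\{q\ |\ r_\theta q\in\mathcal G\text{ for all }\theta\}.
\]
This set is open, and it is $G$-invariant by the Iwasawa decomposition.

Choose a non-empty open $\Mod$-invariant set $V'$ and $\theta_0>0$ such that $r_\theta V'\subset\mathcal G$ for $|\theta|\le\theta_0$. The directions within $\theta_0$ of the horizontal on $a_Tq$ correspond to all directions on $q$ outside an $O(e^{-2T})$ neighborhood of the vertical. For almost every $q$, both $a_Tq$ and $a_{T'}r_{\pi/2}q$ lie in $V'$ for suitable arbitrarily large $T$ and $T'$. The two resulting sets of directions cover the circle, so $q\in\widetilde U$. Let $U$ be the image of $\widetilde U$ in $\Q$.
\end{proof}

\textit{From homology to multi-geodesics.}

\begin{proposition}\label{prop:convert}
For every compact $\K\subset U$ there are a finite set $\mathcal U$ of simple closed curves and $C>0$ such that, for all large $t$,
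\[
\int_{\K\cap a_{-t}\K}\Delta(q,t)^2\,d\mu(q)\le Ce^{-(d+4)t}\sum_{\substack{\alpha\in\Mod\cdot\gamma\\ \ell_\alpha(X)\le Ce^t}}\ \sum_{u\in\mathcal U}D_u(\alpha)^2 .
\]
\end{proposition}

\begin{proof}
Cover $\K$ by the images of finitely many small compact sets $B\subset\widetilde U$ with two properties. First, a single spanning family works at all points of $B$. Second, there are cylinder curves $u_1,\dots,u_d$, nowhere vertical on $B$, whose classes form a basis of $H$. Such curves can be taken from a spanning family at $r_{\pi/2}q$. Let $\mathcal U$ consist of all these curves $u_a$.

Fix two sets $B,B'$ of the cover. Let $u_1,\dots,u_d$ be the curves of $B$, and let $\mathcal F$ be the spanning family of $B'$. For $\phi\in\Mod$ put $B_\phi:=B\cap a_{-t}\phi B'$, and let $\Phi_t$ be the set of $\phi$ with $B_\phi\ne\emptyset$. As $B$, $B'$ and $\phi$ vary, the images of the sets $B_\phi$ cover $\K\cap a_{-t}\K$. We make three estimates.

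\smallskip
\emph{Measure.} If $q\in B_\phi$, then $x(q)\in e^{-t}\phi(x(B'))$, while $y(q)$ lies in a fixed bounded set. The Thurston measure is $\Mod$-invariant and homogeneous of degree $d$. So \eqref{eq:product} gives
\begin{equation}\label{eq:measure}
\mu(B_\phi)\lesssim e^{-dt}.
\end{equation}

\emph{Multiplicity.} For $q\in B$, hyperbolic length on $X$ is comparable to $i(\cdot,x(q))+i(\cdot,y(q))$. If $q\in B_\phi$ and $q':=\phi^{-1}a_tq\in B'$, it follows that every simple closed curve $c$ satisfies
\begin{equation}\label{eq:length}
\ell_{\phi c}(X)\asymp e^t\,i(c,y(q'))+e^{-t}\,i(c,x(q')).
\end{equation}
In particular, $\ell_{\phi\beta}(X)\lesssim e^t$ for $\beta\in\mathcal F$ and $\phi\in\Phi_t$.

We claim that, for each $\beta\in\mathcal F$, the map $\phi\mapsto\phi\beta$ has uniformly bounded fibers on $\Phi_t$. Suppose that $\phi_1\beta=\phi_2\beta$, and put $\tau:=\phi_2^{-1}\phi_1$. Let $c$ belong to a fixed finite filling collection of simple closed curves. Then
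\[
\ell_{\phi_2\tau c}(X)=\ell_{\phi_1c}(X)\lesssim e^t .
\]
By \eqref{eq:length}, $i(\tau c,y(q'))\lesssim1$ for some $q'\in B'$. Also $i(\tau c,\beta_i)=i(c,\beta_i)$ for all $i$. Since $\beta$ fills with $y(q')$ throughout the compact set $B'$, we get $\ell_{\tau c}(X)\lesssim1$. Only finitely many $\tau$ satisfy these bounds, which proves the claim.

\smallskip
\emph{Size of the cocycle.} Let $q\in B_\phi$, and let $\alpha=\phi\beta$ with $\beta\in\mathcal F$. On $a_tq$, the cylinder curves $\alpha_1$ and $\alpha_2$ are uniformly non-horizontal. So on $q$ they are within $O(e^{-2t})$ of the vertical direction. The curves $u_a$ are uniformly non-vertical on $q$. For large $t$ we may therefore choose signs so that \eqref{eq:geomalg} gives $\langle\widehat u_a,\widehat\alpha_i\rangle=2\,i(u_a,\alpha_i)$ for all $a$ and for $i=1,2$. For the induced pairing on $\Lambda^2H$, this yields
\[
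\langle\widehat u_a\wedge\widehat u_b,\widehat\alpha_1\wedge\widehat\alpha_2\rangle
=4\,\frac{i(\alpha_1,u_b)\,D_{u_a}(\alpha)-i(\alpha_1,u_a)\,D_{u_b}(\alpha)}{\ell_{\alpha_1}(X)} .
\]
Since $i(\alpha_1,u)\lesssim\ell_{\alpha_1}(X)$, the right side is $O(\max_u|D_u(\alpha)|)$.

Every element of $\Lambda^2H$ of bounded norm at $q$ is a bounded combination of the $\widehat u_a\wedge\widehat u_b$. Every element of $\Lambda_0^2H$ of bounded norm at $a_tq$ is a bounded combination of the $\widehat\alpha_1\wedge\widehat\alpha_2$, with $\alpha\in\phi\mathcal F$.

Let $e$ be the tautological class with holonomy $(1,0)$ on $q$, and let $e'$ be the one with holonomy $(0,1)$ on $a_tq$. Then $\langle e,e'\rangle=e^t/2$. If $v,w\in H^0$, then $e'\wedge w\in\Lambda_0^2H$ and
\[
\langle e\wedge v,e'\wedge w\rangle=\tfrac12e^t\langle v,w\rangle .
\]
Taking the supremum over $\|v\|_q\le1$ and $\|w\|_{a_tq}\le1$, we conclude that
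\begin{equation}\label{eq:size}
e^{2t}\Delta(q,t)\lesssim\max_{\beta\in\mathcal F}\,\max_{u\in\mathcal U}|D_u(\phi\beta)| .
\end{equation}

Square \eqref{eq:size}, integrate over $B_\phi$ using \eqref{eq:measure}, and sum over $\phi\in\Phi_t$. The multiplicity bound turns this into the required sum over multi-curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Apply Proposition \ref{prop:growth} to the set $U$ of Lemma \ref{lem:span}. Then apply Proposition \ref{prop:convert} to the resulting compact set, with $L=Ce^t$.
\end{proof}

\textit{Proofs of the main results.} By Theorem \ref{thm:slow}, we can choose $C_g$ and $n_g$ so that, for $n\ge n_g$, the number $\eta:=C_g/\sqrt n$ satisfies
\[
\lambda(g,n,m)<\eta/208\le1/50 .
\]
Theorem \ref{thm:transfer} then gives, for all large $L$,
\begin{equation}\label{eq:core}
\sum_{\ell_\alpha(X)\le L}\ \sum_{u\in\mathcal U}D_u(\alpha)^2\gtrsim L^{d+4-\eta}.
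\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
If $\ell_\alpha(X)\le L$, then
\[
|D_u(\alpha)|=\ell_{\alpha_1}(X)\,\ell_{\alpha_2}(X)\,|h_u(\overline{\alpha_1})-h_u(\overline{\alpha_2})|\lesssim L^2\dist(\overline{\alpha_1},\overline{\alpha_2}).
\]
So the sum of $\dist(\overline{\alpha_1},\overline{\alpha_2})^2$ over these $\alpha$ is $\gtrsim L^{d-\eta}$. There are $O(L^d)$ terms. For small $c$, those with distance less than $cL^{-\eta/2}$ contribute at most half of this lower bound. Each remaining term is bounded, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathbf l,\mathbf r\in\mathbf R^k$ be variables. The squares $(\mathbf a\cdot\mathbf r)^2$, with $\mathbf a\in(\mathbf Q_{>0})^k$, span the quadratic forms in $\mathbf r$. Hence there are a finite set $\mathcal A$ of weights and quadratic forms $R_{\mathbf a}$ such that
\[
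(l_2r_1-l_1r_2)^2=\sum_{\mathbf a\in\mathcal A}R_{\mathbf a}(\mathbf l)\,(\mathbf a\cdot\mathbf r)^2 .
\]
Choose a smooth, compactly supported function $f_0\ge0$ equal to $1$ where $\sum_il_i\le1$. Put
\[
f_{\mathbf a}(\mathbf l):=f_0(\mathbf l)\,R_{\mathbf a}(\mathbf l)\,(\mathbf a\cdot\mathbf l)^2 .
\]
Setting $\mathbf r=\mathbf l$ in the identity above shows that $\sum_{\mathbf a}f_{\mathbf a}=0$.

For $l_i=\ell_{\alpha_i}(X)$ and $r_i=i(\alpha_i,u)$, we have $h_u(\overline{\mathbf a\cdot\alpha})=(\mathbf a\cdot\mathbf r)/(\mathbf a\cdot\mathbf l)$. It follows that
\[
\sum_{\mathbf a\in\mathcal A}N(\mathbf a,f_{\mathbf a},h_u^2,L)=L^{-4}\sum_{\alpha\in\Mod\cdot\gamma}f_0(\mathbf l/L)\,D_u(\alpha)^2 .
\]
The main terms on the left add up to $M(\sum_{\mathbf a}f_{\mathbf a},h_u^2)\,L^d=0$. Summing over $u$ and using \eqref{eq:core},
\[
\sum_{u\in\mathcal U}\sum_{\mathbf a\in\mathcal A}E(\mathbf a,f_{\mathbf a},h_u^2,L)\gtrsim L^{d-\eta}.
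\]
For each large $L$, one of these finitely many errors is therefore $\gtrsim L^{d-\eta}$. In particular, any power saving satisfies $\kappa\le\eta$.
\end{proof}

\end{document}
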